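\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}

\title[The internal energy of the Potts model on cubic graphs]{A short proof of the extremal bounds on the internal energy of the Potts model on cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Jenssen, Perkins and Roberts proved, with computer assistance, that among cubic graphs the internal energy per particle of the antiferromagnetic Potts model is minimized by $K_{3,3}$ and maximized by $K_4$. We give a short elementary proof by hand, for all $q\ge2$ and all temperatures, including the equality cases. It gives a stronger statement: these two graphs are extremal, in the likelihood ratio order, for the number of colors in the neighborhood of a random vertex.
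\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. Fix an integer $q\ge2$ and $\beta>0$, and put $\lambda=\exp(-\beta)\in(0,1)$. A \emph{coloring} of $G$ is any map $\sigma\colon V(G)\to[q]$. Its \emph{weight} is $\lambda^{m(\sigma)}$, where $m(\sigma)$ is the number of monochromatic edges. Let $Z_G$ be the total weight of all colorings. The antiferromagnetic Potts model picks $\sigma$ with probability $\lambda^{m(\sigma)}/Z_G$. Its internal energy and free energy per particle are
\[
U_G=\frac{\mathbb E\,m(\sigma)}{|V(G)|},\qquad F_G=\frac{\log Z_G}{|V(G)|}.
\]

\begin{theorem}[Davies, Jenssen, Perkins and Roberts \cite{DJPR}]\label{thm:main}
For every cubic graph $G$, every $q\ge 2$ and every $\beta>0$,
\[
U_{K_{3,3}}\le U_G\le U_{K_4}.
\]
Equality holds on the left if and only if $G$ is a disjoint union of copies of $K_{3,3}$, and on the right if and only if $G$ is a disjoint union of copies of $K_4$. Consequently $F_{K_4}\le F_G\le F_{K_{3,3}}$.
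\end{theorem}

\subsection*{Previous work}
The proof in \cite{DJPR} uses a linear program over $35$ classes of colored neighborhoods of depth two. For each class and each of the two bounds, a computer expands a two-variable polynomial and checks the signs of its coefficients, with a separate check for $q=2$. We know of no other proof of Theorem~\ref{thm:main}. Davies \cite{D} extended the computation to $4$-regular graphs with $q\ge5$, using $3529$ classes.

For the partition function there are results in every degree $\Delta$. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} showed that $K_{\Delta,\Delta}$ maximizes $F_G$ among triangle-free $\Delta$-regular graphs, and maximizes the normalized number of proper colorings among all $\Delta$-regular graphs. Lee and Seo \cite{LS} showed that $K_{\Delta+1}$ minimizes $F_G$, in fact for every antiferromagnetic model. These results bound $F_G$ and not its derivative $-U_G$, so they do not give Theorem~\ref{thm:main}.

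\subsection*{What is new}
We prove Theorem~\ref{thm:main} without a computer, linear programming duality, a list of local configurations, or any outside result. Both bounds come from one observation about recoloring a vertex of degree two (Lemma~\ref{lem:recolor}).

The proof goes through a stronger statement, which appears to be new. Let $p_k(G)$ be the probability that exactly $k$ colors appear on the neighborhood $N(u)$, where $\sigma$ is drawn from the Potts model and $u$ is an independent uniformly random vertex. Throughout, $k$ ranges over $1\le k\le\min(q,3)$.

\begin{theorem}\label{thm:lr}
For every cubic graph $G$ and $1\le k<\min(q,3)$,
\[
\frac{p_k(K_4)}{p_{k+1}(K_4)}\le\frac{p_k(G)}{p_{k+1}(G)}\le\frac{p_k(K_{3,3})}{p_{k+1}(K_{3,3})}.
\]
For $k=1$, equality on the left forces every component of $G$ to be $K_4$, and equality on the right forces every component to be $K_{3,3}$.
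\end{theorem}

We borrow two ideas. Computing a statistic of a random vertex in two ways is the basis of the occupancy method \cite{occ}, and the probabilities $p_k$ occur among the consistency constraints proposed in \cite[Section~4]{DJPR}. In Section~\ref{sec:23} we change the color of a vertex one incident edge at a time, as in the vertex splitting of Weitz \cite{W}.

\section{Theorem~\ref{thm:lr} implies Theorem~\ref{thm:main}}

Write $r=q-2$ and $s=1-\lambda$. For colors $a,b$, let $M_{ab}=\lambda$ if $a=b$ and $M_{ab}=1$ otherwise. The sum $z(a,b,c)=\sum_e M_{ae}M_{be}M_{ce}$ depends only on the number $k$ of distinct colors among $a,b,c$. Its values are
\[
z_1=r+1+\lambda^3,\qquad z_2=r+\lambda+\lambda^2,\qquad z_3=r-1+3\lambda,
\]
and they satisfy
\begin{equation}\label{eq:z}
z_1-z_2=(1+\lambda)s^2,\qquad z_2-z_3=s^2.
\end{equation}
Given that $k$ colors appear on $N(u)$, the expected number of monochromatic edges at $u$ is $h_k$, where
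\[
h_1=\frac{3\lambda^3}{z_1},\qquad h_2=\frac{\lambda+2\lambda^2}{z_2},\qquad h_3=\frac{3\lambda}{z_3}.
\]
The numerators increase and the denominators decrease, so $h_k$ is strictly increasing in $k$. Since $2U_G=\sum_k p_k(G)h_k$, any two cubic graphs $G,H$ satisfy
\[
2(U_G-U_H)=\sum_{j<k}\bigl(p_j(H)p_k(G)-p_k(H)p_j(G)\bigr)(h_k-h_j).
\]
By Theorem~\ref{thm:lr}, every term is nonnegative if $H=K_{3,3}$ and nonpositive if $H=K_4$. In both cases the term $(j,k)=(1,2)$ is nonzero unless $G$ is a disjoint union of copies of $H$, and for such a union clearly $U_G=U_H$. The bounds on $F_G$ follow from $F_G(\beta)=\log q-\int_0^\beta U_G(t)\,dt$. \qed

\section{Recoloring one vertex}

Fix a cubic graph $G$. A \emph{frame} is a tuple of vertices $(u,v,x_1,x_2,y_1,y_2)$ with
\[
N(u)=\{v,x_1,x_2\},\qquad N(v)=\{u,y_1,y_2\}.
\]
We allow $x_i=y_j$, which happens when $uv$ lies in a triangle. Define the following two sums over all frames.
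\begin{itemize}
\item $w(a,b,c)$ sums the weights of the colorings of $G-u$ that give $x_1,x_2,v$ the colors $a,b,c$.
\item $[ab|cd]$ sums the weights of the colorings of $G-u-v$ that give $x_1,x_2,y_1,y_2$ the colors $a,b,c,d$.
\end{itemize}
Both are invariant under permutations of the color set $[q]$. Because we sum over all frames, $w$ is symmetric in its three arguments, and
\[
[ab|cd]=[ba|cd]=[ab|dc]=[cd|ab].
\]
We use these symmetries freely. In particular, $w(a,b,c)$ depends only on the number $k$ of distinct colors among $a,b,c$; call its value $w_k>0$. Putting back the vertex $v$ with color $e$ gives
\begin{equation}\label{eq:w}
w(a,b,e)=\sum_{c,d}[ab|cd]\,M_{ce}M_{de}.
\end{equation}

Putting back $u$ shows that $p_k(G)$ is proportional to $n_kz_kw_k$, where $n_k$ is the number of triples in $[q]^3$ with exactly $k$ distinct entries. For $K_4$, the graph $G-u$ is a triangle, so $(w_1,w_2,w_3)$ is proportional to $(\lambda^3,\lambda,1)$. For $K_{3,3}$, it is $K_{2,3}$, so $(w_1,w_2,w_3)$ is proportional to $(z_1^2,z_2^2,z_3^2)$. The inequalities of Theorem~\ref{thm:lr} therefore read
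\begin{equation}\label{eq:goal}
\lambda^2\le\frac{w_1}{w_2}\le\frac{z_1^2}{z_2^2}
\qquad\text{and, if $q\ge3$,}\qquad
\lambda\le\frac{w_2}{w_3}\le\frac{z_2^2}{z_3^2}.
\end{equation}

For colors $i,j$, let $f_{ij}(c)=M_{ic}M_{jc}$, and let $\one_i$ be the indicator function of the color $i$.

\begin{lemma}\label{lem:recolor}
Fix colors $a,b,d$, not necessarily distinct, and let $f$ be either $c\mapsto w(a,b,c)$ or $c\mapsto[ab|cd]$. Then $f$ is a nonnegative linear combination of $\one_a$, $\one_b$ and the functions $f_{ij}$. Consequently, for every color $c\notin\{a,b\}$,
\begin{align}
f(a)&\ge\lambda^2f(c),\tag{R1}\label{R1}\\
f(a)+f(b)&\ge2\lambda f(c)\quad\text{if }a\ne b,\tag{R2}\label{R2}\\
\textstyle\sum_e f(e)&\ge(r+2\lambda)f(c).\tag{R3}\label{R3}
\end{align}
If $a=b$ and \eqref{R1} is an equality, then only $f_{aa}$ can occur in such a combination with a positive coefficient.
\end{lemma}

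\begin{proof}
Consider the contribution of one frame. For $w$, each coloring of $G-u-v$ that gives $x_1,x_2$ the colors $a,b$ contributes its weight times $f_{ij}$, where $i,j$ are the colors of $y_1,y_2$.

For $[ab|cd]$, a frame with $y_1\in\{x_1,x_2\}$ contributes a nonnegative multiple of $\one_a$ or $\one_b$. In any other frame, $y_1$ has exactly two neighbors in $G-u-v$. Each coloring of $G-u-v-y_1$ that gives $x_1,x_2,y_2$ the colors $a,b,d$ then contributes its weight times $f_{ij}$, where $i,j$ are the colors of these two neighbors.

By linearity it suffices to check the inequalities for $\one_a$, $\one_b$ and $f_{ij}$. For the indicators, the right sides vanish. For $f_{ij}$, they follow from $\lambda^2\le f_{ij}\le1$ and $f_{ij}\ge1-s\one_i-s\one_j$. Finally, \eqref{R1} is strict for $\one_a$, and it is strict for $f_{ij}$ unless $i=j=a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lr}}

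\subsection{Comparison with $K_4$}
Applied to $w$, inequalities \eqref{R1} and \eqref{R2} say that $w_1\ge\lambda^2w_2$ and $2w_2\ge2\lambda w_3$. These are the two lower bounds in \eqref{eq:goal}.

Suppose that $w_1=\lambda^2w_2$. Then only $f_{11}$ occurs in the decomposition of $c\mapsto w(1,1,c)$ constructed above. So in every frame, every coloring that gives $x_1,x_2$ color $1$ also gives $y_1,y_2$ color $1$. This means that $\{y_1,y_2\}=\{x_1,x_2\}$. Thus adjacent vertices have the same closed neighborhood, and every component is $K_4$.

\subsection{Comparison with $K_{3,3}$: the ratio $w_2/w_3$}\label{sec:23}
Let $q\ge3$. Put $\gamma=z_2/z_3>1$ and $g_d(e)=\sum_c[12|cd]M_{ce}$. We claim that each function $g=g_d$ satisfies
\begin{equation}\label{eq:step}
\theta g(1)+\theta'g(2)\le\gamma(\theta+\theta')g(3)\qquad\text{for all }\theta,\theta'\in[\lambda,1].
\end{equation}
By Lemma~\ref{lem:recolor}, it suffices to check this when $g(e)$ is $M_{1e}$, $M_{2e}$ or $z(i,j,e)$. The first two functions attain their maximum at $e=3$. If $i\ne j$, the third takes values in $[z_3,z_2]$. In these cases \eqref{eq:step} is immediate. If $i=j$, then $g=z_2+(1+\lambda)s^2\one_i$ by \eqref{eq:z}. Since $(1+\lambda)\max(\theta,\theta')\le\theta+\theta'$, the left side of \eqref{eq:step} is at most $(\theta+\theta')(z_2+s^2)$. Moreover $z_2+s^2\le\gamma(z_3+s^2)=\gamma z_2\le\gamma g(3)$. This proves the claim.

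Now use \eqref{eq:w} and apply \eqref{eq:step} twice, with the symmetry $[12|cd]=[12|dc]$ in between:
\begin{align*}
2w_2=w(1,2,1)+w(1,2,2)&=\sum_d\bigl(M_{d1}g_d(1)+M_{d2}g_d(2)\bigr)\\
&\le\gamma\sum_d(M_{d1}+M_{d2})g_d(3)=\gamma\sum_cM_{c3}\bigl(g_c(1)+g_c(2)\bigr)\\
&\le2\gamma^2\sum_cM_{c3}\,g_c(3)=2\gamma^2w_3.
\end{align*}
This is the required bound $w_2/w_3\le z_2^2/z_3^2$.

\subsection{Comparison with $K_{3,3}$: the ratio $w_1/w_2$}
Let $q\ge2$ and put
\[
A=[11|22],\qquad B=[11|23],\qquad C=[11|12],\qquad D=[11|11],
\]
with $B=0$ if $q=2$. By \eqref{R1},
\begin{equation}\label{eq:ABCD}
C\ge\lambda^2A,\qquad C\ge\lambda^2B,\qquad D\ge\lambda^2C\ge\lambda^4A.
\end{equation}
We bound $w_1-w_2$ from above, and $w_2$ from below in two ways, using the affine function
\[
L(t)=(1-t)A+tB.
\]
(As a check on the algebra, note that $K_{3,3}$ has $[ab|cd]$ proportional to $M_{ac}M_{ad}M_{bc}M_{bd}$. There $L$ is constant and \eqref{eq:ABCD}--\eqref{eq:three} are all equalities.)

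Expanding \eqref{eq:w} gives
\begin{align*}
w_1=w(1,1,1)&=\lambda^2D+2\lambda(r+1)C+(r+1)A+r(r+1)B,\\
w_2=w(1,1,2)&=D+2(r+\lambda)C+(r+\lambda^2)A+r(r-1+2\lambda)B.
\end{align*}
Subtract and use \eqref{eq:ABCD} and \eqref{eq:z}. With $t_1=2r/(z_1+z_2)$, we get
\begin{equation}\label{eq:one}
\begin{aligned}
w_1-w_2&=(1-\lambda^2)(A-D)+2rs(B-C)\\
&\le(1-\lambda^2)s\,\bigl((1+\lambda+\lambda^2+\lambda^3)A+2rB\bigr)=(z_1^2-z_2^2)L(t_1).
\end{aligned}
\end{equation}
Next use $C\ge\lambda^2A$ and $D\ge\lambda^4A$ in the expansion of $w_2$. With $t_0=r(r-1+2\lambda)/z_2^2$, we get
\begin{equation}\label{eq:two}
w_2\ge\bigl(\lambda^4+2\lambda^2(r+\lambda)+r+\lambda^2\bigr)A+r(r-1+2\lambda)B=z_2^2L(t_0).
\end{equation}

The second lower bound comes from writing $w_2$ as $w(1,2,1)$ instead. For $q\ge3$, split the sum \eqref{eq:w} according to how many of $c,d$ lie in $\{1,2\}$:
\begin{align*}
w_2&=(1+\lambda^2)[12|11]+2\lambda[12|21]+2r(1+\lambda)[12|13]+r\sum_{c\ge3}[12|c3]\\
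&=s^2C+2\lambda\bigl([12|11]+[12|21]\bigr)+2r\lambda[12|13]+r\sum_{c}[12|c3].
\end{align*}
Here we used $[12|22]=[12|11]=C$ and $[12|23]=[12|13]$. Since $[12|33]=B$, two applications of \eqref{R2} and one of \eqref{R3} give
\[
[12|13]\ge\lambda B,\qquad [12|11]+[12|21]\ge2\lambda[12|31]\ge2\lambda^2B,\qquad\sum_c[12|c3]\ge(r+2\lambda)B.
\]
Together with $C\ge\lambda^2B$, these yield
\begin{equation}\label{eq:three}
w_2\ge\bigl(s^2\lambda^2+4\lambda^3+2r\lambda^2+r(r+2\lambda)\bigr)B=z_2^2L(1).
\end{equation}
This also holds for $q=2$, where $B=0$.

By the inequality $xy\le\bigl(\frac{x+y}2\bigr)^2$, we have $(r-1+2\lambda)z_1\le(r+\lambda+\lambda^3/2)^2\le z_2^2$. Since $r<z_2<z_1$, it follows that $t_0\le r/z_1\le t_1\le1$. As $L$ is affine, \eqref{eq:two} and \eqref{eq:three} give $L(t_1)\le w_2/z_2^2$. Substituting this in \eqref{eq:one} gives $w_1/w_2\le z_1^2/z_2^2$, which completes the proof of \eqref{eq:goal}.

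Finally, suppose that $w_1/w_2=z_1^2/z_2^2$. Then \eqref{eq:one} is an equality, so $D=\lambda^4A$, and hence $D=\lambda^2C$ by \eqref{eq:ABCD}. So only $f_{11}$ occurs in the decomposition of $c\mapsto[11|c1]$ constructed in Lemma~\ref{lem:recolor}. A frame with $y_1\in\{x_1,x_2\}$ would contribute a positive multiple of $\one_1$, through the constant coloring. Hence $G$ is triangle-free.

Moreover, in every frame, both neighbors of $y_1$ in $G-u-v$ have color $1$ whenever $x_1,x_2,y_2$ do. These neighbors therefore lie in $\{x_1,x_2,y_2\}$, and as $G$ is triangle-free they are $x_1$ and $x_2$. Thus $N(y_1)=N(u)$ in every frame. So for every edge $uv$, the disjoint sets $N(u)$ and $N(v)$ are completely joined to each other, and every component of $G$ is $K_{3,3}$. \qed

\end{document}
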